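\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title[Weak fusion rings of rank $2$]
{Categorification of weak fusion rings of rank $2$ by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
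We give an elementary proof of the theorem of Etingof and Gelaki
which determines when the ring $X^2=a\one+bX$ is categorifiable in
characteristic zero. The proof includes the algebraically closed
case, due to Ostrik, which we obtain from two traces and a dimension
count, without the Drinfeld center or modular categories. Apart from
the Yang-Lee ring, all the rings that occur are realized by
semilinear representations of explicit finite groups.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the
classification of categorifiable weak fusion rings of rank $2$
(Theorem \ref{main} below). This result was suggested by Ostrik and
is the concluding theorem of the paper \cite{EG} by Etingof and
Gelaki. Their proof joins two substantial ingredients by a short
reduction. We keep the reduction and replace both ingredients.

The first ingredient is Ostrik's theorem \cite{O1} that over an
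algebraically closed field the rule $Y^2=\one+rY$ forces $r\le 1$.
It is quoted in \cite{EG} without proof. The proof in \cite{O1} uses
the semisimplicity of the Drinfeld center to find a braiding, shows
that the category is modular, and then applies Vafa's theorem and the
identity for Gauss sums. Another route combines \cite{Th} with the
pseudo-unitary inequality of \cite{O2}, and it too rests on the
modularity of the center. Our proof needs none of these results. It
starts from the rigidity axioms, and its main point is that an
algebra of dimension $r^2+2$ maps onto $\Mat_r$, while two
independent elements of the kernel can be written down at once.

The second ingredient is the construction of examples. In \cite{EG}
it uses the cohomological classification of forms of tensor
categories and a Galois-equivariant family of Brauer classes. We use
instead a finite group acting on a field of rational functions, and
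the verification comes down to the leading term of one determinant.

Section 2 contains the statement and the classical facts that we use.
Section 3 treats algebraically closed fields. In Section 4 we pass to
arbitrary fields of characteristic zero and construct the examples.

\section{Weak fusion rings of rank $2$}

\subsection{The rings $S_{a,b}$.}
All fields have characteristic zero. A \emph{fusion category} over a
field $K$ is a semisimple rigid $K$-linear tensor category with
finite-dimensional $\Hom$-spaces, finitely many simple objects, and
$\End(\one)=K$. Other simple objects may have larger division
algebras of endomorphisms.

\begin{definition}
Let $a\ge 1$ and $b\ge 0$ be integers. The ring $S_{a,b}$ has basis
$\one,X$, with $X^2=a\one+bX$ and $X^*=X$. A \emph{categorification}
of $S_{a,b}$ over $K$ is a fusion category over $K$ with exactly two
simple objects $\one,X$, such that $X\ot X\cong a\one\oplus bX$.
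\end{definition}

\begin{theorem}[\cite{EG}]\label{main}
The ring $S_{a,b}$ has a categorification over some field of
characteristic zero if and only if $a=b=1$, or
$$
a=p^{2m}(p^n-1),\qquad b=p^m(p^n-2)
$$
for a prime $p$ and integers $m\ge 0$, $n\ge 1$.
\end{theorem}

\subsection{Classical facts.}
Besides Wedderburn theory and the basic properties of duals and
Frobenius-Perron dimensions \cite[Chapters 2, 3]{EGNO}, we use only
the following.

\begin{enumerate}
\item[(A)] (Brauer; see \cite[Section 4.5]{GS}.) The dimension of a
central division algebra over a field $F$ is divisible by exactly the
same primes as the order of its class in $\Br(F)$.
\item[(B)] (Speiser; see \cite[Section 2.3]{GS}.) If $E/K$ is a
finite Galois extension, then an $E$-vector space with a semilinear
action of ${\rm Gal}(E/K)$ has a basis of invariant vectors.
\item[(C)] The ring $S_{1,1}$ is categorified over $\mathbb C$ by the
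Yang-Lee category (\cite{MS}; see \cite[Section 2.5]{O1} for its
associator).
\end{enumerate}

\section{Categorification over algebraically closed fields}

\begin{theorem}[Ostrik \cite{O1}]\label{closed}
Let $\C$ be a fusion category over an algebraically closed field $k$
with exactly two simple objects $\one,Y$, and let
$Y\ot Y\cong\one\oplus rY$. Then $r\le 1$.
\end{theorem}

Throughout this section we assume that $r\ge 1$, and we prove that
$r=1$.

\subsection{The operators $T$ and $\sigma$.}
We take $\C$ to be strict and write $Y^j$ for $Y^{\ot j}$. Identity
morphisms inside tensor products are denoted by $1$, and $\id$ is the
identity of $Y^2$. Since $Y$ is self-dual, there are
$\eta:\one\to Y^2$ and $\eps:Y^2\to\one$ with
$$
(\eps\ot 1)(1\ot\eta)=(1\ot\eps)(\eta\ot 1)=1_Y.
$$
Put $d:=\eps\eta\in k$ and $e:=\eta\eps\in\End(Y^2)$. We have
$d\ne 0$, because $\one$ occurs in $Y^2$ exactly once.

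The $r$-dimensional spaces $V:=\Hom(Y,Y^2)$ and $V':=\Hom(Y^2,Y)$
are dual under the pairing $wv=\langle w,v\rangle 1_Y$. Choose dual
bases $v_i\in V$, $w_i\in V'$. Then $e$ and the $v_iw_j$ form a basis
of $\End(Y^2)$, and
\begin{equation}\label{complete}
\id=d^{-1}e+\sum_i v_iw_i.
\end{equation}
Define an operator on $V$, independent of the choice of bases, by
$$
Tv:=\sum_i(1\ot w_i)(v\ot 1)v_i.
$$

Nested copies of $\eta$ and $\eps$ give self-dualities
$\eta_j:\one\to Y^j\ot Y^j$ and $\eps_j:Y^j\ot Y^j\to\one$. The dual
$f^*:Y^j\to Y^i$ of $f:Y^i\to Y^j$ satisfies
\begin{equation}\label{dual}
(f\ot 1)\eta_i=(1\ot f^*)\eta_j,\qquad
\eps_j(1\ot f)=\eps_i(f^*\ot 1).
\end{equation}
Let $\sigma f:=f^{**}$. The linear operation $\sigma$ preserves
identities, compositions and tensor products, and it fixes $\eps$,
since $\eps^*=\eta$ and $\eta^*=\eps$. In particular
$\langle\sigma w,\sigma v\rangle=\langle w,v\rangle$. So $\sigma$
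takes dual bases to dual bases, and hence commutes with $T$.

\subsection{Two traces.}
For $x\in\End(Y^2)$, close the right strand and set
$$
\tau(x):=(1\ot\eps)(x\ot 1)(1\ot\eta)\in\End(Y)=k.
$$

\begin{lemma}\label{traces}
For $v\in V$ and $w\in V'$ we have:

(i) $\tau(\id)=d$, $\tau(e)=1$, and $\tau((1\ot w)(v\ot 1))=0$.

(ii) $\tau(vw)=\langle\sigma w,v\rangle=\langle w,\sigma v\rangle$,
and $\sigma^2=1$ on $V$.

(iii) $\Tr_V(\sigma)=d-d^{-1}$ and $\Tr_V(\sigma T)=-rd^{-1}$.
\end{lemma}

\begin{proof}
(i) The first two values are immediate. The third equals
$(1\ot g)v$, where $g=\eps(w\ot 1)(1\ot\eta)$ lies in
$\Hom(Y,\one)=0$.

(ii) Closing the left strand gives a scalar
$\tau'(x):=(\eps\ot 1)(1\ot x)(\eta\ot 1)$. Both $d\tau(x)$ and
$d\tau'(x)$ equal $(\eps\ot\eps)(1\ot x\ot 1)(\eta\ot\eta)$, so
$\tau=\tau'$. By (\ref{dual}),
\begin{align*}
d\tau(vw)&=\eps_2(vw\ot 1)\eta_2=\eps_2(v\ot w^*)\eta
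=\eps(w^{**}v\ot 1)\eta=d\langle\sigma w,v\rangle,\\
d\tau'(vw)&=\eps_2(1\ot vw)\eta_2=\eps(v^*\ot w)\eta_2
=\eps(1\ot wv^{**})\eta=d\langle w,\sigma v\rangle.
\end{align*}
It follows that $\langle w,\sigma^2v\rangle
=\langle\sigma w,\sigma v\rangle=\langle w,v\rangle$.

(iii) The first formula is obtained by applying $\tau$ to
(\ref{complete}). More generally, if $x\in\End(Y^2)$ and
$\eps x=x_0\eps$ with $x_0\in k$, then
\begin{equation}\label{tau}
\tau(x)=x_0d^{-1}+\Tr_{V'}\bigl(w\mapsto\sigma(wx)\bigr),
\end{equation}
since by (i) and (ii) this holds for $x=e$ and $x=v_iw_j$. Define
$w_i'\in V'$ by $\eps(1\ot w_i')=\eps(w_i\ot 1)$, and put
$$
h:=\sum_i(1\ot w_i')(v_i\ot 1).
$$
Then $\eps h=\sum_i\eps(w_iv_i\ot 1)=r\eps$, and $\tau(h)=0$ by (i).
The isomorphism $\alpha:V\to V'$, $\alpha(v):=(1\ot\eps)(v\ot 1)$,
commutes with $\sigma$, and
\begin{align*}
\alpha(Tv)&=\sum_i\bigl(1\ot\eps(w_i\ot 1)\bigr)
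(v\ot 1\ot 1)(v_i\ot 1)\\
&=\sum_i\bigl(1\ot\eps(1\ot w_i')\bigr)(v\ot 1\ot 1)(v_i\ot 1)
=\alpha(v)h.
\end{align*}
So (\ref{tau}) for $x=h$ reads $0=rd^{-1}+\Tr_V(\sigma T)$.
\end{proof}

\subsection{The tube category.}
We recall the definition of Ocneanu's tube category $\T$ \cite{Oc};
none of its structure theory is needed. It has the same objects as
$\C$. The space $\T(U,U')$ is spanned by symbols $[W,f]$, linear in
$f:W\ot U\to U'\ot W$, subject to the relations
\begin{equation}\label{slide}
[W,f(g\ot 1)]=[W',(1\ot g)f]
\end{equation}
for $g:W\to W'$ and $f:W'\ot U\to U'\ot W$. The composition
$$
[W',f']\cdot[W,f]:=[W'\ot W,(f'\ot 1)(1\ot f)]
$$
respects these relations and is associative. Decomposing $W$ into
simple objects identifies $\T(U,U')$ with
$\Hom(U,U')\oplus\Hom(Y\ot U,U'\ot Y)$. Thus
$$
\T(\one,Y)=V,\qquad \T(Y,\one)=V',\qquad
A:=\T(Y,Y)=k1_A\oplus\End(Y^2),
$$
and $\T(\one,\one)$ has basis $1$ and $y:=[Y,1_Y]$. The algebra $A$
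has dimension $r^2+2$ and acts on $V$ by composition. We write $[x]$
for the element $[Y,x]\in A$, where $x\in\End(Y^2)$; note that
$[\id]\ne 1_A$. By (\ref{complete}) and (\ref{slide}),
\begin{equation}\label{y}
y\cdot y=[Y^2,\id]=1+ry,\qquad v\cdot y=[Y^2,v\ot 1]=Tv.
\end{equation}

\begin{lemma}\label{scalar}
The operator $T$ is a scalar, and $(d-d^{-1})^2=r^2$.
\end{lemma}

\begin{proof}
By (\ref{y}), $T^2=1+rT$. So $V=V_+\oplus V_-$, where $T$ acts on
$V_\pm$ by $(r\pm\delta)/2$ and $\delta^2=r^2+4$. The involution
$\sigma$ preserves $V_\pm$. Its traces $s_\pm$ on these spaces are
integers with $|s_\pm|\le\dim V_\pm$. Put $s:=s_++s_-$. Lemma
\ref{traces}(iii) gives
$$
s=d-d^{-1},\qquad \delta(s_+-s_-)=-2rd^{-1}-rs=-r(d+d^{-1}).
$$
Squaring, we get $(r^2+4)(s^2-4s_+s_-)=r^2(s^2+4)$, that is,
$$
r^2-s^2=-(r^2+4)s_+s_-.
$$
The left side lies between $0$ and $r^2$, so both sides vanish. Hence
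one of $s_\pm$ has absolute value $r$, and the corresponding space
$V_\pm$ is all of $V$.
\end{proof}

\begin{lemma}\label{kernel}
The kernel of the action $A\to\End(V)$ is spanned by $[\id]-1_A$ and
$[e]-1_A$.
\end{lemma}

\begin{proof}
These two elements are linearly independent, as $r\ge 1$. They lie in
the kernel: for $v\in V$ and $g:=(\eps\ot 1)(1\ot v)$, relation
(\ref{slide}) gives
\begin{align*}
[\id]\cdot v&=[Y^2,1\ot v]=v,\\
[e]\cdot v&=[Y^2,(\eta\ot 1)g]=(1\ot g)(\eta\ot 1)=v.
\end{align*}
Since $\dim A=r^2+2$, it remains to show that $A\to\End(V)$ is onto.

Let $w\in V'$ and $v'\in V$. By (\ref{complete}), the coefficient of
$1$ in $w\cdot v'\in\T(\one,\one)$ is
$$
\beta(w,v'):=d^{-1}\,\eps(w\ot 1)\circ(1\ot v')\eta.
$$
The pairing $\beta$ is nondegenerate, since by rigidity it is a
nonzero multiple of the composition pairing between $\Hom(Y^3,\one)$
and $\Hom(\one,Y^3)$. Let $T=\varphi\in k$. By (\ref{y}) we have
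$(w\cdot v')\cdot y=\varphi\,w\cdot v'$, and comparing the
coefficients of $1$ shows that $w\cdot v'=\beta(w,v')(1+\varphi y)$.
Therefore
$$
(v\cdot w)\cdot v'=v\cdot(w\cdot v')=(1+\varphi^2)\beta(w,v')\,v.
$$
Here $1+\varphi^2\ne 0$, because the polynomials $z^2-rz-1$ and
$z^2+1$ are coprime over $\mathbb Q$. So the elements $v\cdot w\in A$
give all operators of rank one on $V$.
\end{proof}

\subsection{Proof of Theorem \ref{closed}.}
For $v\in V$ and $w\in V'$, relation (\ref{slide}) gives
$$
[vw]\cdot[\id]=[Y^2,(v\ot 1)(w\ot 1)]=[(1\ot w)(v\ot 1)].
$$
Thus $[(1\ot w)(v\ot 1)-vw]$ acts on $V$ by zero. It has no component
along $1_A$, so by Lemma \ref{kernel},
$$
(1\ot w)(v\ot 1)-vw=\lambda(v,w)(\id-e)
$$
for a scalar $\lambda(v,w)$. Applying $\tau$, we find
$(d-1)\lambda(v,w)=-\langle w,\sigma v\rangle$. Now take $w=w_i$,
compose with $v_i$ on the right, and sum over $i$. Since $ev_i=0$,
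the result is
$$
(d-1)(T-r)=-\sigma.
$$
Multiply by $\sigma$ and take traces. By Lemma \ref{traces}(iii),
$\Tr_V(\sigma T-r\sigma)=-rd$, so $(d-1)d=1$. This says that
$d-d^{-1}=1$, and Lemma \ref{scalar} gives $r=1$. \qed

\begin{remark}
Several steps have counterparts in earlier work. The equality
$\sigma^2=1$ is an instance of the triviality of the quadruple dual
\cite{ENO}, and its diagrammatic proof is due to Hagge and Hong
\cite{HH} (see also \cite{B}). Thornton \cite[Section 2]{Th} proves
$s^2=r^2$ through divisibility by $r^2+4$, which he deduces from
\cite[Proposition 8.22]{ENO}; here it comes from $\tau(h)=0$. The
count $r^2+2$ appears in Ostrik's description of the center
\cite[Lemma 2.1]{O1}. The equality $[\id]\cdot v=v$ corresponds to
the triviality of the twist on the induction of $\one$ to the center,
which is used in \cite{O2}.
\end{remark}

\section{Categorification over arbitrary fields}

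We now prove Theorem \ref{main}.

\subsection{Necessity of the conditions.}
This subsection follows the reduction in \cite{EG}, including the
argument of Thornton \cite{Th} used there.

Let $\C$ be a categorification of $S_{a,b}$ over $K$. Let $F$ be the
center of the division algebra $D:=\End(X)$, and write $N:=[F:K]$ and
$\dim_FD=\ell^2$. By rigidity, $a=\dim_KD=\ell^2N$.

Extend scalars to $\overline K$, i.e., tensor the $\Hom$-spaces with
$\overline K$ and adjoin images of idempotents. Since
$D\ot_K\overline K\cong\Mat_\ell(\overline K)^N$, we get a fusion
category with simple objects $\one,Y_1,\dots,Y_N$, in which
$X=\ell(Y_1\oplus\cdots\oplus Y_N)$. The group
${\rm Gal}(\overline K/K)$ acts on its Grothendieck ring, and
permutes the $Y_i$ as it permutes the factors of $F\ot_K\overline K$,
hence transitively. So the $Y_i$ have a common Frobenius-Perron
dimension $c$.

If $N>1$, then $Y_1\ot Y_2^*$ does not contain $\one$, so
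$c^2\in c\mathbb Z$ and $c$ is an integer. From $Y_1\ot Y_1^*$ we get
$c^2\in 1+c\mathbb Z$, so $c=1$ and the $Y_i$ are invertible. If
$N=1$, then Theorem \ref{closed} applies. Two cases remain.

{\bf Case 1.} $N=1$ and $Y_1\ot Y_1\cong\one\oplus Y_1$. Then $F=K$
and $b=\ell$. The action of $D\ot_KD$ on the summand $\ell X$ of
$X\ot X$ is a unital homomorphism $D\ot_KD\to\Mat_\ell(D)$. Its
source is simple and both sides have dimension $\ell^4$, so it is an
isomorphism. Thus $2[D]=[D]$ in $\Br(K)$, whence $D=K$ and $a=b=1$.

{\bf Case 2.} The objects $\one,Y_1,\dots,Y_N$ form a group. Its
nontrivial elements are permuted transitively by automorphisms, so
they all have the same order. By Cauchy's theorem this order is a
prime $p$, and $N+1=p^n$ with $n\ge 1$. Taking dimensions in
$X^2=a\one+bX$ gives $b=\ell(N-1)$. It remains to see that $\ell$ is
a power of $p$.

The algebra $D$ is a direct factor of $D\ot_KF$. So over $F$ the
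object $X$ has a summand $Z$ with $\End(Z)=D$, and over $\overline K$
this summand becomes $\ell Y_i$ for some $i$. Then
$Z^{\ot p}\cong\ell^p\one$ over $\overline K$, and hence over $F$.
The homomorphism of $F$-algebras
$D^{\ot_F p}\to\End(Z^{\ot p})=\Mat_{\ell^p}(F)$ is an isomorphism,
again by simplicity and dimension. So $p[D]=0$ in $\Br(F)$, and
$\ell=p^m$ by (A). \qed

\subsection{Sufficiency of the conditions.}
The case $a=b=1$ is (C). Let $q:=p^n$ and $\ell:=p^m$. Let $G$ be the
group of permutations of $\F_p^m\times\F_q$ of the form
$$
(u,z)\mapsto(u+u_0,\;cz+f(u)),
$$
where $u_0\in\F_p^m$, $c\in\F_q^\times$, and $f:\F_p^m\to\F_q$ is
affine over $\F_p$. Let $P\subseteq G$ be the subgroup defined by
$c=1$, and let $H\cong\F_q$ be the subgroup of translations in $z$.
Then $H$ is normal in $G$ and central in $P$. The group $P/H$ is
abelian: it is the additive group of pairs consisting of $u_0$ and
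the linear part of $f$.

Consider the representation of $G$ on complex functions on
$\F_p^m\times\F_q$. For a nontrivial character $\chi$ of $\F_q$, the
functions of the form $\xi(u)\chi(z)$ make up an $H$-eigenspace
$W_\chi$ of dimension $\ell$. It is irreducible under $P$. Indeed,
among the operators by which $P$ acts on $\xi$ are the
multiplications by all characters of $\F_p^m$, which span the
diagonal matrices, and all translations. The subgroup
$\F_q^\times\subseteq G$ permutes the $q-1$ spaces $W_\chi$
transitively. Put $W:=\bigoplus_{\chi\ne 1}W_\chi$.

Choose a basis $t_1,\dots,t_M$ of the complex regular representation
of $G/H$ consisting of eigenvectors for $P/H$, and set
$$
E:=\mathbb C(t_1,\dots,t_M),\qquad K:=E^G.
$$
Then $E/K$ is Galois with group $G/H$. Let $\D$ be the category of
finite-dimensional $E$-vector spaces with a semilinear action of $G$.
With the product $\ot_E$, it is a rigid $K$-linear tensor category
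with $\End(\one)=K$. It is semisimple, by averaging projections over
$G$.

\begin{proposition}
The category $\D$ is a categorification of $S_{a,b}$ with
$a=\ell^2(q-1)$ and $b=\ell(q-2)$. Its simple objects are $\one=E$
and $X:=E\ot_{\mathbb C}W$.
\end{proposition}

\begin{proof}
We first show that $X$ is simple. Let $U\subseteq X$ be a nonzero
subobject. The group $H$ acts $E$-linearly, so $U$ contains a nonzero
vector $Q\in E\ot W_\chi$ for some $\chi$. After clearing
denominators, $Q$ is a polynomial in the $t_j$ with coefficients in
$W_\chi$. Let $t^\nu\ot\psi$ be its leading term in the lexicographic
order. An element $g\in P$ rescales each monomial, so the leading
term of $gQ$ is a nonzero multiple of $t^\nu\ot g\psi$. By
irreducibility, there are $g_1,\dots,g_\ell\in P$ such that the
$g_j\psi$ form a basis of $W_\chi$. Then
$\det(g_1Q,\dots,g_\ell Q)$ has a nonzero coefficient at
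$t^{\ell\nu}$. Hence $U$ contains $E\ot W_\chi$, and by transitivity
$U=X$.

For $U,U'\in\D$, apply (B) to the semilinear action of $G/H$ on
$\Hom_{E[H]}(U,U')$. This gives
$$
\dim_K\Hom_\D(U,U')=\dim_E\Hom_{E[H]}(U,U').
$$
Every character of $H$ occurs in $\one\oplus X$. So every nonzero
object receives a nonzero morphism from $\one\oplus X$, and $\one,X$
are the only simple objects. In particular $X^*\cong X$, and
$X\ot X\cong a\one\oplus bX$ with $a=\dim_K\End(X)=\ell^2(q-1)$.
Finally, comparing dimensions over $E$, we get
$\ell^2(q-1)^2=a+b\ell(q-1)$, so $b=\ell(q-2)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The construction is suggested by the theorem of Karpenko and
Merkurjev \cite{KM} which expresses the index of a generic Brauer
class through the dimensions of representations with a given central
character. The leading term argument proves directly the case that we
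need. For $m=0$ we recover twisted forms of the kind used in
\cite{EG} for the rings with $a=b+1$.
\end{remark}

\end{document}
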